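# Bernstein–von Mises in total variation for semiparametric mixtures without a least favourable submodel

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

A credible set for a finite-dimensional parameter can serve as a confidence set when its marginal posterior is approximately normal, with the centre and spread of an efficient estimator. Results of this type are called Bernstein–von Mises theorems. In the presence of an infinite-dimensional nuisance parameter they depend on fine properties of the prior. This paper treats the case where the nuisance parameter is a mixing distribution.

### 1.1 Mixture models

The data $X_1,\dots,X_n$ are a sample, in a Euclidean space, from
$$p_{\theta,F}(x)=\int p_\theta(x\mid z)\,dF(z),\qquad \theta\in\Theta,$$
with $\Theta\subset\mathbb R^d$ open. Classical examples are the exponential frailty, errors-in-variables and Neyman–Scott models.

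The true parameter is $(\theta_0,F_0)$, with density $p_0$ and law $P_0$. The prior is $\bar\Pi=\pi\otimes\Pi$, and $\Pi_n$ is the posterior. We write $\ell_n$ for the log likelihood, $\mathbb G_n$ for the empirical process, and
$$\Lambda_n(\theta,F)=e^{\ell_n(\theta,F)-\ell_n(\theta_0,F_0)},\qquad D_n=\int\Lambda_n\,d\bar\Pi .$$

### 1.2 Semiparametric efficiency

For a signed measure $\mu$ put $q_{\theta,\mu}=p_{\theta,\mu}/p_0$, $q_\mu=q_{\theta_0,\mu}$ and $q_z=q_{\delta_z}$. Let $\dot\ell_0$ be the score for $\theta$. The efficient score $\tilde\ell_0$ is the residual of $\dot\ell_0$ after projection on the closed linear span of the $q_z$ in $L_2(P_0)$. For the kernels of Section 2 and infinitely supported $F_0$, this is the usual definition, by Lemma 11(b). Set $\tilde I_0=P_0\tilde\ell_0\tilde\ell_0^T$ and $\Delta_n=\tilde I_0^{-1}\mathbb G_n\tilde\ell_0$. The assertion we want is
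$$\big\|\Pi_n\big(\sqrt n(\theta-\theta_0)\in\cdot\big)-N(\Delta_n,\tilde I_0^{-1})\big\|_{TV}\xrightarrow{P_0^n}0.\tag{1}$$

### 1.3 Earlier work

Efficient scores in mixtures were studied in [L83], and efficiency of maximum likelihood in special models in [V96, MV96]. General semiparametric Bernstein–von Mises theorems are given in [BK12, C12, CR15], and symmetric error mixtures are treated in [CKK19]. Kleijn [K13] raised the question for the variance in a normal mixture. Rosa [R26] obtains bounded Lipschitz bounds by Stein's method, with applications to white noise and histogram models.

The closest work is by Franssen, Nguyen and van der Vaart [FNV24]. They prove (1) in the weak topology for species sampling priors, when a least favourable submodel is given by a change of the latent variable. They leave models without this structure open. The structure is a real restriction. In the Neyman–Scott model, a path that moves the latent variable with velocity $v$ and reweights it by $h$ is least favourable at $F$ only if $\frac12F''=(vF)'-hF$ in the sense of distributions. This forces $F$ to have a density, which a draw from a Dirichlet process never has.

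Our use of moment matching goes back to [GV01], and the comparison of high with low moments is related to [WY20, ZV26]. For finitely supported $F_0$ and multivariate location kernels, Ascolani [A26] proves an evidence lower bound and the rate $n^{-1/2+\delta}$ for the mixing distribution. Lemma 7(ii) extends the one-dimensional case of his bound to every $F_0$. The quasi-invariance of the gamma process is from [TVY01].

### 1.4 Our results

Theorem 3 strengthens the conclusion of the abstract theorem of [FNV24] to total variation. It uses a one-sided likelihood expansion and a one-sided, setwise change of measure. Lemma 6 verifies the latter in their setting.

Theorem 4 is the main result. For analytic kernels on a compact latent interval and a Dirichlet process prior, (1) holds at **every $F_0$ with infinite support**. No least favourable submodel needs to exist, and $F_0$ may be discrete or singular. The theorem covers the Neyman–Scott variance, and the intercept, slope and error variance jointly in the errors-in-variables model.

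Theorem 8 shows that this range is exact. In the Neyman–Scott model, (1) holds if and only if $F_0$ has infinite support. If the Dirichlet process is replaced by a mixture of finite mixtures, (1) fails at a generic parameter.

The main tool is a two-sided small ball estimate for the Dirichlet process that is uniform in the centre (Lemma 7). It replaces the logarithmic factor in the contraction rate by a power of the number of support points that the data can resolve.

## 2 Posterior consistency

In this section the latent variable takes values in $[0,1]$. Any compact interval can be rescaled to this one.

**Assumption 1.** The density of $\pi$ is continuous and positive at $\theta_0$. The prior $\Pi$ is $\mathrm{DP}(MG)$, where $G$ has a density on $[0,1]$ that is bounded away from zero and infinity.

**Assumption 2.** The kernel is positive. There are a ball $U$ around $\theta_0$ and functions $L,W\ge1$ with the following properties.

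- On $U$, the map $\theta\mapsto\log p_\theta(x\mid z)$ is $C^2$, with first and second derivatives bounded by $L(x)$ for all $z$.
- For $\theta\in U$, the maps $z\mapsto p_\theta(x\mid z)$ and $z\mapsto\dot p_\theta(x\mid z)$ extend holomorphically to a fixed complex neighbourhood of $[0,1]$, where they are bounded by $W(x)\min_{z\in[0,1]}p_\theta(x\mid z)$.
- $P_0e^{cL}<\infty$ for some $c>0$, and $P_0W^j<\infty$ for all $j$.

**Assumption 3.** If $P_{\theta_m,F_m}\rightsquigarrow P_0$, then $\theta_m\to\theta_0$. For some $\xi\ge1$ there are statistics $T_j$ with $P_{\theta_0,\delta_z}T_j=z^j$ and $P_{\theta_0,\delta_z}T_j^2\le Ce^{j^\xi}$ for all $z\in[0,1]$ and $j\ge1$.

**Assumption 4.** The matrix $\tilde I_0$ is nonsingular and $\|\tilde\ell_0\|\le L$. For every $A>0$, as $T\to\infty$,
$$\inf_{\mu}\|\dot\ell_0-\tilde\ell_0-q_\mu\|_{P_0}=O\big((\log T)^{-A}\big),$$
where $\mu$ ranges over the $\mathbb R^d$-valued measures on $[0,1]$ of total variation at most $T$.

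The last infimum tends to zero by the definition of $\tilde\ell_0$, so only a logarithmic rate is being assumed. The measures $\mu$ need not be related to $F_0$.

Let $Q_j$ minimise $\int Q^2dF_0$ over the monic polynomials of degree $j$, and let $\tau_j$ be the minimum. The roots of $Q_j$ can be taken in $[0,1]$. Then $|Q_j|\le1$ on $[0,1]$, and the coefficients of $Q_j$ have absolute sum at most $2^j$. We have $\tau_0=1$, and multiplying by $z-\frac12$ shows that $\tau_{j+1}\le\tau_j/4$. Define
$$\kappa(r)=\min\{j:\tau_j\le r\},\qquad\kappa_n=\kappa(n^{-1/2})\le1+\log n.$$
If $F_0$ has $k$ support points, then $\kappa_n=k$ eventually. Otherwise $\kappa_n\to\infty$, possibly very slowly.

Fix an open ellipse $\Omega$ with foci $0$ and $1$ whose closure lies in the neighbourhood of Assumption 2. Write $\|f\|_\Omega=\sup_\Omega|f|$ and
$$[\mu]_N=\max_{0\le j\le N}\Big|\int z^jd\mu\Big|,\qquad\|\mu\|_*=\sup\Big\{\Big|\int f\,d\mu\Big|:f\text{ holomorphic},\ \|f\|_\Omega\le1\Big\}.$$
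Put $\mathsf d(\theta,F)=\|\theta-\theta_0\|+\|F-F_0\|_*$, and let $H$ be the Hellinger distance.

Constants $c,C$ may change from line to line. The letter $V$ denotes a function of the form $CW^CL^Ce^{Cr_UL}$, where $r_U$ is the radius of $U$. Only finitely many such functions occur, and we shrink $U$ so that they are all in $L_2(P_0)$ and the density of $\pi$ is bounded above and away from zero on $U$. For $\theta,\theta'\in U$, Assumption 2 gives
$$V^{-1}\le q_{\theta,F}\le V,\quad|q_{\theta,F}-q_{\theta',F'}|\le V\big(\|\theta-\theta'\|+\|F-F'\|_*\big),\quad\|\dot q_{\theta,F}-\dot\ell_0\|\le V\mathsf d(\theta,F).\tag2$$
Hence $H(p_{\theta,F},p_{\theta',F'})\le C(\|\theta-\theta'\|+\|F-F'\|_*)$. Also $-P_0\log q_{\theta,F}$ and $P_0\log^2q_{\theta,F}$ are at most $C\mathsf d(\theta,F)^2$. Since $P_0\tilde\ell_0q_F=0$ for every $F$, integration of the last bound in (2) gives
$$P_{\theta,F}\tilde\ell_0=\tilde I_0(\theta-\theta_0)+O\big(\|\theta-\theta_0\|\,\mathsf d(\theta,F)\big).\tag3$$

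**Lemma 1.** Under Assumptions 2–4, for all $\theta\in U$, $F$ and $N\ge1$, and with $H=H(p_{\theta,F},p_0)$,
$$\|\theta-\theta_0\|\le CH,\qquad[F-F_0]_N\le Ce^{N^\xi}H.$$

*Proof.* We use the inequality $|Pf-P'f|\le H(p,p')(\|f\|_P+\|f\|_{P'})$. Applied to the $T_j$, it gives
$$[F-F_0]_N\le Ce^{N^\xi}H(p_{\theta_0,F},p_0)\le Ce^{N^\xi}(H+\|\theta-\theta_0\|).$$
It remains to bound $\|\theta-\theta_0\|$, and we may assume that $H$ is small. If $H\to0$, then $\theta\to\theta_0$ by Assumption 3. All moments of $F$ then converge, so $\|F-F_0\|_*\to0$ by Lemma 11(a). For small $H$, (3) therefore gives $\|\theta-\theta_0\|\le C\|P_{\theta,F}\tilde\ell_0\|\le CH$. ∎

Define
$$B(R)=\{\theta\in U,\ H(p_{\theta,F},p_0)\le R/\sqrt n\},\qquad B_0=\{\|\theta-\theta_0\|\vee\|F-F_0\|_*\le n^{-1/2}\}.$$

**Theorem 2.** Under Assumptions 1–4 there is a constant $C$ such that, for large $n$,
$$\bar\Pi(B(R))\le(2R)^{C\kappa_n^C}\,\bar\Pi(B_0)\quad(R\ge1),\qquad\bar\Pi(B_0)/D_n=O_P(1).\tag4$$
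Moreover $\Pi_n(B(M_n\kappa_n^C))\to1$ in probability for every $M_n\to\infty$.

In particular, the rate is $n^{-1/2}$ when $F_0$ has finite support.

*Proof.* The first bound in (4) follows from Lemma 1 with $N=2\kappa_n$ and Lemma 7 with $r=n^{-1/2}$. By Jensen's inequality,
$$\log\big(D_n/\bar\Pi(B_0)\big)\ge\int\log\Lambda_n\,d\bar\Pi(\cdot\mid B_0).$$
The right side has bounded mean and variance by (2), which gives the second bound.

By Lemma 7(ii), $p_0$ is in the Kullback–Leibler support of the prior. Schwartz's theorem [GV17, Chapter 6] then gives consistency in the weak topology, so $\Pi_n(\theta\in U)\to1$ by Assumption 3. We may therefore restrict the prior to $\theta\in U$.

Next we bound the local entropy. Let $\epsilon\ge n^{-1/2}$ and $\kappa=\kappa_n$. On $\{H\le2\epsilon\}$, Lemma 1 gives
$$\int Q_\kappa^2\,dF\le\tau_\kappa+4^\kappa[F-F_0]_{2\kappa}\le e^{C\kappa^\xi}\epsilon.$$
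Take $N=\lceil A\kappa^\xi\rceil$. By Lemma 11(a), any two elements of this set satisfy $\|F-F'\|_*\le C^N[F-F']_N+c\epsilon$, where $c$ is as small as we like if the constant $A$ is large. The first $N$ moments range over a cube of side $Ce^{N^\xi}\epsilon$, and $\theta$ ranges over a ball of radius $C\epsilon$. Thus the $\epsilon/2$-packing number of $\{H\le2\epsilon\}$ has logarithm at most $CN^{\xi+1}$.

By [GGV00, Theorem 2.4], the posterior contracts at rate $M_n\epsilon_n$ if $\epsilon_n\to0$, $n\epsilon_n^2\ge1$, and two conditions hold:

- The log packing number above is at most $n\epsilon_n^2$ for all $\epsilon\ge\epsilon_n$.
- For all large $j$, the prior mass of $\{H\le2j\epsilon_n\}$ is at most $e^{Kn\epsilon_n^2j^2/2}$ times that of $\{-P_0\log q_{\theta,F}\le\epsilon_n^2,\ P_0\log^2q_{\theta,F}\le\epsilon_n^2\}$. Here $K$ is a universal constant.

Both hold for $\epsilon_n=C\kappa_n^C/\sqrt n$ with $C$ large, the second by (2) and (4). ∎

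## 3 Semiparametric Bernstein–von Mises theorem

The first theorem does not use Assumptions 1–4. In it, $\tilde\ell_0$ can be any mean zero function with nonsingular covariance matrix $\tilde I_0$. As in [CR15, FNV24], we compare the posterior with a shifted version of itself. Write $u=\sqrt n(\theta-\theta_0)$ and $\theta'=\theta+t/\sqrt n$.

**Theorem 3.** Suppose that for each $t$ in a neighbourhood of $0$ there are measurable maps $F'=F'_{n,t}(\theta,F)$, possibly data-dependent sets $E_n$ with $\Pi_n(E_n)\to1$ in probability, and variables $\varepsilon_n=o_P(1)$, such that
$$\ell_n(\theta',F')-\ell_n(\theta,F)\ge t^T\mathbb G_n\tilde\ell_0-t^T\tilde I_0u-\tfrac12t^T\tilde I_0t-\varepsilon_n(1+\|u\|)\quad\text{on }E_n,\tag5$$
$$D_n^{-1}\int_{E_n}1\{\theta'\in B\}\,\Lambda_n(\theta',F')\,d\bar\Pi(\theta,F)\le\Pi_n(\theta\in B)+\varepsilon_n\quad\text{for all Borel }B.\tag6$$
Then (1) holds.

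*Proof.* Let $\mu_n$ be the posterior law of $v=u-\Delta_n$, and let $\phi$ be the $N(0,\tilde I_0^{-1})$ density. Put
$$\mathcal U_tf(v)=f(v+t)\,\phi(v+t)/\phi(v).$$
The first three terms on the right of (5) add up to $\log(\phi(v+t)/\phi(v))$, and $\Delta_n=O_P(1)$. So (5) and (6) give, uniformly in $0\le f\le1$,
$$\int_{E_n}\mathcal U_tf(v)\,e^{-o_P(1)(1+\|v\|)}\,d\Pi_n\le\mu_nf+o_P(1).\tag7$$
Take $f=1$, and let $\tilde I_0t$ be $\pm c$ times a coordinate vector. This yields $\mu_n(\|v\|_\infty>K)\le Ce^{-cK/2}+o_P(1)$, so $\mu_n$ is tight.

It also follows from (7) that $\mu_n\mathcal U_tf\le\mu_nf+o_P(1)$, uniformly over nonnegative $f$ with a common bound and a common compact support. Since $\mathcal U_s\mathcal U_t=\mathcal U_{s+t}$, iteration extends this to every $t\in\mathbb R^d$. For $A\subset\{\|v\|\le K\}$ choose $f=(1_A\phi)(\cdot-t)$. Then, uniformly in $A$,
$$\int_A\phi(v+t)\,d\mu_n(v)\le\int(1_A\phi)(v-t)\,d\mu_n(v)+o_P(1).$$
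Both integrals are bounded by $\phi(0)$, so we may integrate over $\|t\|\le2K$ by dominated convergence. We obtain
$$\mu_n(A)\int_{\|w\|\le K}\phi(w)\,dw\le\int_A\phi(w)\,dw+o_P(1),$$
uniformly in $A$. Now let $K\to\infty$ and use tightness. ∎

**Theorem 4.** If Assumptions 1–4 hold and $F_0$ has infinite support, then (1) holds.

The proof consists of verifying (5) and (6), which we do in Sections 3.1 and 3.2.

### 3.1 Verifying the likelihood expansion

Call a sequence *negligible* if it is $O(\kappa_n^{-A})$ for every $A$. Let $B_n=B(R_n)$, where $R_n=\kappa_n^{C+1}$ and $C$ is the constant of Theorem 2. Since $\kappa_n\to\infty$, that theorem gives
$$\Pi_n(B_n)\to1,\qquad\bar\Pi(B_n)/D_n=O_P\big(e^{\kappa_n^{C'}}\big).\tag8$$

**Step 1: the direction.** Put $k=\lfloor\kappa_n^{1/(2\xi+1)}\rfloor$, and let $\rho<1$ be as in Lemma 11. Apply Assumption 4 with $T=\rho^{-k/2}$, and then Lemma 11(b) to each coordinate. This gives an $\mathbb R^d$-valued polynomial $h=h_n$ such that
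$$\|h\|_\Omega\le\lambda_n:=C^k/\tau_k,\qquad e_n:=\dot\ell_0-\tilde\ell_0-q_{hF_0}\ \text{ has negligible norm }\|e_n\|_{P_0}.$$
By Lemma 11(a) with $Q=Q_k$ and $N=k^2$, together with Lemma 1,
$$\sup_{B_n}\mathsf d(\theta,F)\le C^{k^2}e^{k^{2\xi}}R_n/\sqrt n+C^k\rho^{k^2}\tau_k.$$
Furthermore
$$\tau_k\ge4^{\kappa_n-1-k}\tau_{\kappa_n-1}\ge4^{\kappa_n-1-k}/\sqrt n,$$
and $k^2\le k^{2\xi}=o(\kappa_n)$. Hence the sequence
$$\zeta=\zeta_n:=\|e_n\|_{P_0}+\lambda_n\Big(n^{-1/2}+\sup_{B_n}\mathsf d\Big)+n^{-1/4}$$
is negligible. Fix $t$, on which constants may now depend, and define
$$f=1-t^Th/\sqrt n,\qquad dF'=f\,dF\Big/\int f\,dF.\tag9$$
We have $|f-1|\le C\zeta$ on $[0,1]$, so $F'$ is a probability measure for large $n$.

**Step 2: one observation.** All bounds in this step are uniform in $(\theta,F)\in B_n$. Write $P=P_{\theta,F}$ and $a=p_{\theta',F'}/p_{\theta,F}-1$. By (2) and the inequality $\|h(F-F_0)\|_*\le\lambda_n\|F-F_0\|_*$,
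$$\sqrt n\,(q_{\theta',F}-q_{\theta,F})=t^T\dot\ell_0+O(V\zeta),\qquad q_{\theta',hF}=q_{hF_0}+O(V\zeta).$$
Since $\int h\,dF_0=P_0q_{hF_0}=-P_0e_n$, we also have $\int f\,dF=1+O(\zeta/\sqrt n)$. Consequently
$$\sqrt n\,(q_{\theta',F'}-q_{\theta,F})=t^T(\tilde\ell_0+e_n)+O(V\zeta).$$
Next, $\|e_n\|\le V\lambda_n$ and $q_{\theta,F}^{\pm1}=1+O(V\zeta/\lambda_n)$. Division by $q_{\theta,F}$ therefore gives $\sqrt n\,a=t^T(\tilde\ell_0+e_n)+O(V\zeta)$. The same two facts give
$$P\|e_n\|^2\le P_0\|e_n\|^2+\zeta P_0(\|e_n\|V)\le C\zeta^2.$$
It follows that
$$P(\sqrt n\,a-t^T\tilde\ell_0)^2\le C\zeta^2,\qquad nPa^2=t^T\tilde I_0t+O(\zeta),\qquad Pa=0.\tag{10}$$

Let $J=\{L\le n^{1/4}\}$ and $Y=1_J\big(\log(1+a)-t^T\tilde\ell_0/\sqrt n\big)$. By (9) and Assumption 2, $|\log(1+a)|\le C(\zeta+L/\sqrt n)$. Thus $|a|+|Y|\le C\zeta$ on $J$. Off $J$ we use $|a|\le V$ and $P(V1_{J^c})\le Ce^{-cn^{1/4}}$. Expanding the logarithm on $J$, and using (3) and (10), we find
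$$nPY^2\le C\zeta^2,\qquad nPY=-\tfrac12t^T\tilde I_0t-t^T\tilde I_0u+O\big(\zeta(1+\|u\|)\big).\tag{11}$$

**Step 3: the sample.** Let $A_n$ be the set of $(\theta,F,X_1,\dots,X_n)$ for which some $X_i\notin J$ or $|\sum_i(Y(X_i)-PY)|>\sqrt\zeta$. By Bernstein's inequality and (11), its section at $(\theta,F)\in B_n$ has $P_{\theta,F}^n$-probability at most $Ce^{-c/\sqrt\zeta}$. Fubini's theorem gives
$$E_0\int_{B_n}1_{A_n}\Lambda_n\,d\bar\Pi\le Ce^{-c/\sqrt\zeta}\,\bar\Pi(B_n).$$
Since $\zeta$ is negligible, (8) shows that $E_n=B_n\setminus A_n$ has posterior probability tending to one. On $E_n$, the left side of (5) equals $t^T\mathbb G_n\tilde\ell_0+\sum_iY(X_i)$. Hence (5) follows from (11).

### 3.2 Verifying the change of measure condition

**Lemma 5** (see [TVY01]). Let $F\sim\mathrm{DP}(MG)$, and let $f$ be bounded away from zero and infinity. The law of $fF/\int f\,dF$ has density
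$$e^{-M\int\log f\,dG}\Big(\int f^{-1}dF\Big)^{-M}$$
relative to $\mathrm{DP}(MG)$.

*Proof.* The gamma process $\gamma$ has Laplace functional $Ee^{-\int g\,d\gamma}=e^{-M\int\log(1+g)\,dG}$. Comparing Laplace functionals shows that $f\gamma$ has density $\exp(-M\int\log f\,dG-\int(f^{-1}-1)\,d\gamma)$ relative to the law of $\gamma$. Now integrate out the total mass, which is Gamma$(M)$ distributed and independent of the normalised process. ∎

*Proof of Theorem 4.* For the function $f$ in (9), the density in Lemma 5 is $1+O(\zeta)$, uniformly in $F$. The ratio of the density of $\pi$ at $\theta$ and at $\theta'$ tends to one uniformly on $B_n$. A change of variables bounds the left side of (6) by $(1+o(1))\Pi_n(\theta\in B)$. Condition (5) was verified in Section 3.1, so Theorem 3 applies. ∎

The next lemma concerns the setting of [FNV24], in which the latent space may be unbounded. Let $K_n$ be the number of distinct values among $n$ latent variables.

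**Lemma 6.** Let $\Pi$ be a species sampling prior with centre measure $G$. Let the density of $\pi$ be continuous and positive at $\theta_0$, and let the posterior of $\theta$ be consistent. Suppose that:

- $F'=F\circ\varphi^{-1}$ for maps $\varphi=\varphi_{n,t,\theta}$ such that $G\circ\varphi^{-1}\le(1+C_t/\sqrt n)G$ for all $\theta$ near $\theta_0$;
- $\Pi(K_n>k_n)/D_n\to0$ in probability, for some $k_n=o(\sqrt n)$.

Then (6) holds.

*Proof.* Take $E_n=\{\|\theta-\theta_0\|\le r_n\}$, with $r_n\to0$ slowly. As in [FNV24], we sum over the partitions $\mathcal S$ of the sample, with prior probabilities $\mathcal P(\mathcal S)$:
$$\int\Lambda_n(\theta',F')\,d\Pi(F)=\sum_{\mathcal S}\mathcal P(\mathcal S)\prod_{S\in\mathcal S}\int\prod_{i\in S}\frac{p_{\theta'}(X_i\mid z)}{p_0(X_i)}\,d(G\circ\varphi^{-1})(z).$$
The partitions with at most $k_n$ blocks contribute at most $(1+C_t/\sqrt n)^{k_n}\int\Lambda_n(\theta',F)\,d\Pi(F)$. The contribution of the others has expectation at most $\Pi(K_n>k_n)$. After integration over $\theta$ it is therefore $o_P(D_n)$. Finally, shift $\theta$ as in the preceding proof. ∎

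The first condition follows from the smoothness assumption of [FNV24]. The second is the remaining mass bound by which they control the number of clusters in their examples. Their likelihood expansion implies (5), and we may intersect the sets $E_n$. Thus, under the conditions they check for the frailty and errors-in-variables models, the weak convergence in their theorem improves to convergence in total variation.

## 4 Priors

### 4.1 The Dirichlet process

For $0<r\le1$ define
$$\Psi(r)=r^{M-1}\prod_{j<\kappa(r)}(r/\tau_j)^2 .$$
Then $\Psi(1)=1$, and
$$\Psi(r')\le(r'/r)^{M+2\kappa(r)}\Psi(r),\qquad r\le r'\le1.\tag{12}$$

**Lemma 7.** Let $\Pi$ be as in Assumption 1. There is a constant $C$, depending only on $M$, $G$ and $\Omega$, such that for every $F_0$, $0<r<1$ and $R\ge1$, with $\kappa=\kappa(r)$:

(i) $\Pi([F-F_0]_{2\kappa}\le Rr)\le e^{C\kappa^3}R^{M+2\kappa}\,\Psi(r)$;

(ii) $\Pi(\|F-F_0\|_*\le r)\ge e^{-C\kappa^3}\,\Psi(r)$.

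*Proof.* Let $\gamma=\sum w\delta_z$ be the gamma process. Its atoms $(w,z)$ form a Poisson process with intensity $Mw^{-1}e^{-w}dw\,dG(z)$. We have $\gamma=\Gamma F$, where $F\sim\Pi$ is independent of $\Gamma\sim\mathrm{Gamma}(M)$.

For a positive measure $\mu$ let $\mathcal H_l(\mu)=\det(\int z^{i+j}d\mu)_{0\le i,j<l}$. This equals the product over $j<l$ of the minimum of $\int Q^2d\mu$ over the monic $Q$ of degree $j$.

A measure $\mu=\sum_{i\le l}w_i\delta_{z_i}$ with $z_1<\dots<z_l$ is determined by its moments $m=(m_0,\dots,m_{2l-1})$. For such a measure, $\mathcal H_l(\mu)=\prod w_i\prod_{i<j}(z_j-z_i)^2$. The Jacobian of $(w,z)\mapsto m$ is the confluent Vandermonde determinant $\prod w_i\prod_{i<j}(z_j-z_i)^4$. Therefore
$$\prod_{i\le l}\frac{dw_i\,dz_i}{w_i}=\frac{dm}{\mathcal H_l(\mu)^2}.\tag{13}$$

*Upper bound.* Put $\epsilon=8^{-\kappa}r$ and $E=\{[\gamma-F_0]_{2\kappa}\le\epsilon\}$. On $E$ we have $\int Q_\kappa^2d\gamma\le2r$. Consider also the Gram matrix in $L_2(\gamma)$ of the polynomials $Q_j/\sqrt{\tau_j}$, $j<\kappa$. On $E$ its entries differ from those of the identity by at most $2^{-\kappa}$, so its eigenvalues lie in $[\frac12,2]$.

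An atom contributes $x=w\sum_{j<\kappa}Q_j(z)^2/\tau_j$ to the trace of this matrix. Let $N\ge1$ be the smallest integer such that the atoms with $x<1/N$ contribute at most $\frac14$ in total. The remaining atoms number at most $2\kappa N$, and their Gram matrix is at least $\frac14I$. By the Cauchy–Binet formula, some $\kappa$ of them form a measure $\mu$ with
$$\mathcal H_\kappa(\mu)\ge(8\kappa N)^{-\kappa}\prod_{j<\kappa}\tau_j .$$
Let $\chi_N(w,z)=(N-1)x\,1\{(N-1)x<1\}$. By the minimality of $N$, the sum of $\chi_N$ over the atoms of $\gamma-\mu$ is at least $(N-1)/4-\kappa$. Define
$$\Xi_N(\gamma)=\exp\sum_{(w,z)\in\gamma}\big(\chi_N(w,z)-wQ_\kappa(z)^2/r\big).$$
We have shown that
$$1_E\le\sum_{N\ge1}\frac{(8\kappa N)^{2\kappa}e^{2+\kappa-(N-1)/4}}{\prod_{j<\kappa}\tau_j^2}\sum_\mu\mathcal H_\kappa(\mu)^2\,1\{[\gamma-F_0]_{2\kappa-1}\le\epsilon\}\,\Xi_N(\gamma-\mu),$$
where $\mu$ runs over all measures formed by $\kappa$ atoms of $\gamma$.

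By the multivariate Mecke equation [LP17, Theorem 4.4], the expectation of the inner sum is obtained by replacing $\gamma$ by $\gamma+\mu$ and integrating $\mu$ against the product intensity. The factor $\mathcal H_\kappa(\mu)^2$ cancels by (13). For fixed $\gamma$, the indicator confines $m$ to a cube of side $2\epsilon$. The expectation is thus at most $C^\kappa(2\epsilon)^{2\kappa}E\,\Xi_N(\gamma)$.

Now use the exponential formula for Poisson processes and the inequality $e^{\chi-y}-1\le(e^\chi-1)+(e^{-y}-1)$ for $\chi,y\ge0$. They give
$$\log E\,\Xi_N(\gamma)\le M\int_0^1\frac{e^y-1}{y}\,dy-M\int\log(1+Q_\kappa^2/r)\,dG\le C\kappa+M\log r.$$
The last step uses $-\int\log|Q_\kappa|\,dG\le C\kappa$, which holds because $G$ has a bounded density. Summing over $N$ gives $\Pr(E)\le e^{C\kappa^3}r\Psi(r)$.

The event $E$ occurs if $[F-F_0]_{2\kappa}\le\epsilon/2$ and $|\Gamma-1|\le\epsilon/2$. The latter has probability at least $c\epsilon$. Hence
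$$\Pi\big([F-F_0]_{2\kappa(r)}\le16^{-\kappa(r)}r\big)\le e^{C\kappa(r)^3}\Psi(r).$$
This is trivially true for $r=1$ as well. Apply it with $\min(1,16^\kappa Rr)$ in place of $r$, using the trivial bound $1=\Psi(1)$ if the minimum is $1$. Together with (12), this proves (i).

*Lower bound.* Let $l=A\kappa$ for a large integer $A$, and let $s=r/(4+8M)$. Consider the measures
$$\nu=\sum_{i=1}^{2l}\nu_i\delta_{i/(2l)},\qquad\nu_i\in\Big[\frac s{4l},\frac s{2l}\Big].$$
Let $\mu_\nu$ be the $l$-point Gauss quadrature of $F_0+\nu$. It has $l$ atoms in $[0,1]$ and the same moments as $F_0+\nu$ up to order $2l-1$. Lemma 11(a) with $Q=Q_\kappa$ gives, for large $A$,
$$\|\mu_\nu-F_0-\nu\|_*\le4rC^\kappa\rho^{2l-1}\le r/4.$$

Each weight of $\mu_\nu$ equals $\int P^2d(F_0+\nu)$, where $P$ has degree $l-1$ and equals one at the corresponding node. By Lagrange interpolation, $\max_i|P(i/2l)|\ge(2l)^{-2l}$. So all weights are at least $s'=s(2l)^{-4l}/(4l)$.

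The moment vectors of the $\mu_\nu$ fill a set of volume at least $(s/4l)^{2l}(2l)^{-2l^2}$, by the Vandermonde formula. Moreover $\mathcal H_l(\mu_\nu)\le\prod_{j<l}(\tau_j+s)$. By (13), the probability that the atoms of $\gamma$ with weight at least $s'$ form exactly one of the measures $\mu_\nu$ is at least
$$\exp\Big(-M\int_{s'}^\infty\frac{e^{-w}}w\,dw\Big)\,c^l\,\frac{(s/4l)^{2l}(2l)^{-2l^2}}{\prod_{j<l}(\tau_j+s)^2}\ \ge\ e^{-C\kappa^3}r\Psi(r).$$
Independently of this, the smaller atoms have total mass at most $2Ms$ with probability at least $\frac12$, by Markov's inequality. If both events occur, then $\|\gamma-F_0\|_*\le r/2$. This implies $|\Gamma-1|\le r/2$ and $\|F-F_0\|_*\le r$. Since $\Pr(|\Gamma-1|\le r/2)\le Cr$, (ii) follows by independence. ∎

### 4.2 Finite mixtures

The second prior considered in [FNV24] is the mixture of finite mixtures. It draws a geometric number $K$ of atoms independently from $G$ and gives them symmetric Dirichlet weights. When we use this prior, we take $G$ to have a continuous positive density on $[0,1]$.

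## 5 Neyman–Scott

### 5.1 Model

Given $Z\in[0,1]$, we observe two independent $N(Z,2\theta)$ variables, with $\theta>0$. Their mean $S$ and half their difference $E$ satisfy $S\mid Z\sim N(Z,\theta)$ and $E\sim N(0,\theta)$, with $E$ independent of $(S,Z)$. By Lemma 12, for every $F_0$,
$$\tilde\ell_0=\frac{E^2-\theta_0}{2\theta_0^2},\qquad\tilde I_0=\frac1{2\theta_0^2}.$$
Thus (1) states that the posterior of $\theta$ is close to $N(n^{-1}\sum E_i^2,\,2\theta_0^2/n)$.

### 5.2 Bernstein–von Mises

**Theorem 8.**

(a) Under Assumption 1, assertion (1) holds if and only if $F_0$ has infinite support. For finite support it fails in the weak topology as well.

(b) Let $\Pi$ be a mixture of finite mixtures, and let $\pi$ have a continuous positive density on $(0,\infty)$. For all $(\theta_0,F_0)$ in a dense $G_\delta$ set, the expectation of the distance in (1) has limit superior $1$. This set contains pairs in which $F_0$ has support $[0,1]$.

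*Proof.* The law of $E$ identifies $\theta$, so the first part of Assumption 3 holds. Lemma 12 gives the remaining assumptions, and Theorem 4 gives the positive statement in (a). The negative statements are proved in Appendix B. ∎

## 6 Errors-in-variables

### 6.1 Model

Given $Z\in[0,1]$, we observe independent variables $X\sim N(Z,\sigma^2)$ and $Y\sim N(\alpha+\beta Z,c^2\sigma^2)$, with $c>0$ known. The parameter of interest is the full vector $\theta=(\alpha,\beta,\sigma)\in\mathbb R^2\times(0,\infty)$.

At $\theta_0$ put $E=Y-\alpha_0-\beta_0X$ and $w=\sigma_0^2(c^2+\beta_0^2)$. Then $E\sim N(0,w)$, independently of $Z$ and of the sufficient statistic $S$ of Lemma 12. That lemma gives
$$\tilde\ell_0=\Big(\frac Ew,\ \frac Ew\,E_0(Z\mid S),\ \frac{E^2/w-1}{\sigma_0}\Big)^T.$$

### 6.2 Bernstein–von Mises

**Theorem 9.** Under Assumption 1, assertion (1) holds for $(\alpha,\beta,\sigma)$ at every $\theta_0$ and every $F_0$ with infinite support.

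*Proof.* Since $F_0$ is nondegenerate, $E_0(Z\mid S)$ is strictly increasing in $S$. Hence $\tilde I_0$ is nonsingular. By Lemma 12 and Theorem 4, it remains to check the first part of Assumption 3.

Let $P_{\theta_m,F_m}\rightsquigarrow P_0$. Tightness implies that $\sigma_m$ is bounded and that the laws $\nu_m$ of $(Z,\alpha_m+\beta_mZ)$ are tight. Along a subsequence, $\sigma_m\to\sigma$, the lines carrying $\nu_m$ converge, and $\nu_m$ converges to a law $\nu$ on the limit line. Then
$$P_0=\nu*N\big(0,\sigma^2\operatorname{diag}(1,c^2)\big).$$
The smallest eigenvalue of the covariance matrix of $(X,Y/c)$ therefore equals both $\sigma^2$ and $\sigma_0^2$. By deconvolution, $\nu$ is the true law of $(Z,\alpha_0+\beta_0Z)$. This law is nondegenerate, so the limit line is the true line. Hence $\theta_m\to\theta_0$. ∎

## 7 Conclusion

For Dirichlet process mixtures on a compact interval, a least favourable submodel can be replaced by an approximation whose error decays at a logarithmic rate. The Bernstein–von Mises theorem then holds in total variation at every infinitely supported mixing distribution. Neither the support condition nor the choice of prior can be dropped.

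Theorem 4 does not cover unbounded latent spaces, or kernels such as the frailty kernel for which $W$ lacks high moments. There our improvement is the one given by Theorem 3 and Lemma 6, which still need a change of variables. We also do not know whether the rate in Assumption 4 can be omitted for general analytic kernels. For the Gaussian kernels of Lemma 12 it holds automatically.

## Appendix A Technical lemmas

**Lemma 10.** A polynomial of degree at most $N\ge1$ that is bounded by $1$ on $[0,1]$ has coefficients with absolute sum at most $C^N$.

*Proof.* In the expansion in Chebyshev polynomials of $2z-1$, each coefficient is at most $2$ in absolute value. By the three-term recurrence, the $j$th Chebyshev polynomial has coefficients with absolute sum at most $7^j$. ∎

**Lemma 11.** There are constants $C$ and $\rho<1$ such that the following hold for all $k\ge1$ and all signed measures $\mu$ on $[0,1]$.

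(a) If $Q$ is monic of degree $k$ with roots in $[0,1]$, and $N\ge2k$, then
$$\|\mu\|_*\le C^N[\mu]_N+C^k\rho^N\int Q^2\,d|\mu|.$$

(b) Suppose that Assumption 2 holds, that $F_0$ has infinite support, and that $\mu$ has total variation at most $T$. Then there is a polynomial $h$ with
$$\|h\|_\Omega\le C^kT/\tau_k,\qquad\|q_\mu-q_{hF_0}\|_{P_0}\le C\rho^kT.$$

*Proof.* (a) Let $\|f\|_\Omega\le1$. For $a\in[0,1]$, the operation $f\mapsto(f-f(a))/(z-a)$ increases $\|\cdot\|_\Omega$ by at most a constant factor, by the maximum principle. Applying it $2k$ times gives $f=P_1+Q^2f_1$, with $\deg P_1<2k$ and $\|f_1\|_\Omega\le C^k$.

By Bernstein's theorem, a function that is holomorphic and bounded by $1$ on $\Omega$ is within $C\rho^m$ on $[0,1]$ of a polynomial of degree $m$. Hence some $P_2$ of degree at most $N-2k$ satisfies $|f_1-P_2|\le C^k\rho^N$ on $[0,1]$. The polynomial $P_1+Q^2P_2$ has degree at most $N$, and differs from $f$ by at most $C^k\rho^NQ^2$ on $[0,1]$. By Lemma 10 its coefficients have absolute sum at most $C^N$. Integrating against $\mu$ gives (a).

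(b) Consider the set of all $q_{hF_0}$ with $h=\sum_{j<k}c_jz^j$ and $\sum|c_j|\le\lambda$. By duality, the distance of $q_\mu$ to this compact convex set equals
$$\sup_{\|g\|_{P_0}\le1}\Big(\int f_g\,d\mu-\lambda\epsilon_g\Big),\qquad f_g(z)=P_0(gq_z),\quad\epsilon_g=\max_{j<k}\Big|\int z^jf_g\,dF_0\Big|.$$
The function $f_g$ is holomorphic, real on $[0,1]$, and satisfies $\|f_g\|_\Omega\le\|W\|_{P_0}$. Its projection on the polynomials of degree below $k$ is
$$P=\sum_{j<k}\tau_j^{-1}Q_j\int f_gQ_j\,dF_0,$$
so that $\|P\|_\Omega\le C^k\epsilon_g/\tau_k$.

The difference $f_g-P$ has at least $k$ zeros in $[0,1]$. Otherwise its product with a nonzero polynomial of degree below $k$ would have constant sign, finitely many zeros and $F_0$-integral zero, which is impossible. Map $\Omega$ conformally onto the unit disc and divide by the Blaschke product of $k$ of these zeros. The image of $[0,1]$ is compact, so each Blaschke factor is bounded on it by a fixed $\rho<1$. This gives $|f_g-P|\le\rho^k\|f_g-P\|_\Omega$ on $[0,1]$. Therefore
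$$\int f_g\,d\mu\le T\big(C\rho^k+C^k\epsilon_g/\tau_k\big).$$
Take $\lambda=C^kT/\tau_k$, and note that $\|h\|_\Omega\le C^k\lambda$. ∎

**Lemma 12.** Let $X\mid z\sim N(a_\theta+zb_\theta,\Sigma_\theta)$, where $a_\theta$, $b_\theta$ and $\Sigma_\theta$ are $C^2$ near $\theta_0$. At $\theta_0$, suppose that $b\ne0$ and $\Sigma$ is nonsingular, and put
$$v=(b^T\Sigma^{-1}b)^{-1},\qquad S=v\,b^T\Sigma^{-1}(X-a).$$
Then $\tilde\ell_0=\dot\ell_0-E_0(\dot\ell_0\mid S)$ for every $F_0$. Assumptions 2–4 hold, except possibly the first part of Assumption 3 and the nonsingularity of $\tilde I_0$.

*Proof.* Assumption 2 holds with $L=C(1+\|x\|^2)$ and $W=Ce^{C\|x\|}$. We have $S\mid z\sim N(z,v)$, and $X-a-Sb$ is a centred normal vector independent of $(S,Z)$. The scaled Hermite polynomials $T_j=v^{j/2}\mathrm{He}_j(S/\sqrt v)$ have mean $z^j$ and second moment
$$\sum_i\binom ji^2i!\,v^iz^{2(j-i)}\le(Cj)^j.$$
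So we can take $\xi=2$.

The score of the kernel is a linear form in $X-a-zb$, with coefficients affine in $z$, plus a centred quadratic form. Its conditional mean given $S$ and $Z=z$ is therefore
$$(c_0+c_1z)(S-z)+c_2\big((S-z)^2-v\big),$$
for constant vectors $c_0,c_1,c_2$. Since $q_z$ depends on $X$ only through $S$,
$$E_0(\dot\ell_0\mid S)=\int\big[(c_0+c_1z)\,v\,\partial_zq_z+c_2v^2\,\partial_z^2q_z\big]\,dF_0(z).$$
Replace the derivatives by one-sided difference quotients of step $s$ that stay inside $[0,1]$. This produces a function $q_\mu$, with $\mu$ of total variation $O(s^{-2})$. By Cauchy's estimates the error is $O(sW)$.

Hence $E_0(\dot\ell_0\mid S)$ belongs to the closed span of the $q_z$. That span consists of functions of $S$, so $E_0(\dot\ell_0\mid S)$ is the projection of $\dot\ell_0$. The infimum in Assumption 4 is $O(T^{-1/2})$. Finally, $\|\tilde\ell_0\|\le C(1+\|x\|^2)$. ∎

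## Appendix B Counterexamples in the Neyman–Scott model

### B.1 Finite support

Let $F_0$ have $k$ support points, and write $\Psi_n=\Psi(n^{-1/2})$. Let $m_n(\theta)$ be the likelihood ratio of $S_1,\dots,S_n$, integrated over $F\sim\Pi$. The $E_i$ follow a regular parametric model and are independent of the $S_i$. With $\phi$ the $N(0,\tilde I_0^{-1})$ density, it follows that for fixed $A$,
$$\Pi_n(A\le u\le A+1)\le\frac{C+o_P(1)}{\sqrt n\,D_n\,\phi(\Delta_n)}\int_A^{A+1}\phi(u-\Delta_n)\,m_n(\theta_0+u/\sqrt n)\,du.\tag{14}$$
By (4) and Lemma 7(ii), $\Psi_n/(\sqrt nD_n)=O_P(1)$. Choose $K$ so that, with probability at least $0.8$ for large $n$, this ratio and $|\Delta_n|$ are at most $K$ and the event
$$\mathcal E_n=\Big\{\max_{j\le2k}|\mathbb G_nS^j|\le K\Big\}$$
occurs. The constants below do not depend on $A\ge1$, and $n$ is large given $A$.

Let $u\in[A,A+1]$, and put $R(\theta,F)=\sqrt n\max_{j\le2k}|P_{\theta,F}S^j-P_0S^j|$. Under $P_{\theta,F}$, the variable $S$ is distributed as $Z'+N(0,\theta_0)$, where $Z'=Z+N(0,\theta-\theta_0)$. So the first $2k$ moments of $Z'$ are within $CR/\sqrt n$ of those of $F_0$.

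The roots of $Q_k$ are the support points of $F_0$, and they are simple. For small $s>0$, uniformly in $z\in[0,1]$,
$$E\,Q_k\big(z+N(0,s)\big)^2\ge\tfrac12Q_k(z)^2+sQ_k'(z)^2-Cs^2\ge cs.$$
Since $\int Q_k^2dF_0=0$, we obtain $u\le CR$. The moments of $Z$ and $Z'$ differ by $O(u/\sqrt n)$, so also $\sqrt n[F-F_0]_{2k}\le CR$.

If $R\ge2K$, then Rosenthal's inequality gives $P_{\theta,F}^n(\mathcal E_n)\le C_pR^{-p}$ for every $p\ge2$. Take $p=M+2k+1$, split the range $R\ge A/C$ into dyadic shells, and apply Lemma 7(i) to each shell. For large $A$ this yields
$$E_0\,1_{\mathcal E_n}m_n(\theta)=\int P_{\theta,F}^n(\mathcal E_n)\,d\Pi(F)\le CA^{-1}\Psi_n.$$
Apply Markov's inequality to the integral in (14), conditionally on the $E_i$. With probability at least $\frac12$ for large $n$, we have both $|\Delta_n|\le K$ and
$$\Pi_n(A\le u\le A+1)\le CA^{-1}\,N(\Delta_n,\tilde I_0^{-1})[A,A+1].$$
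Fix $A>2C$. The normal probability on the right is bounded away from zero when $|\Delta_n|\le K$. Hence (1) fails, in the weak topology as well. ∎

### B.2 Mixtures of finite mixtures

We use a category argument in the style of Freedman [F65]. Let $\psi_n(\theta_0,F_0)$ be the expectation of the distance in (1), normalised to be at most $1$. This function is continuous when $F_0$ carries the weak topology, because $(\theta,F)\mapsto P_{\theta,F}$ is continuous in total variation. By Baire's theorem it suffices to show that each open set $\bigcup_{n\ge m}\{\psi_n>1-1/m\}$ is dense. The last claim in (b) then follows because the distributions with support $[0,1]$ also form a dense $G_\delta$.

The pair $(\theta,F)$ is identifiable. By Doob's theorem [GV17, Chapter 6], as used in [M23], the posterior of the number of atoms is consistent at prior-almost every $(\theta_0,F_0)$. The prior has full support, so such points are dense. Fix one, with $F_0=\sum_{i\le k}w_i\delta_{z_i}$ and distinct $z_i\in(0,1)$.

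The model with $k$ components is smooth at this point. Let $\phi_0$ be the $N(0,\theta_0)$ density. The functions $\phi_0^{(j)}(\cdot-z_i)$, for $j\le2$ and $i\le k$, are linearly independent, so the Fisher information is nonsingular. Identifiability in the weak topology gives uniformly consistent tests. These facts, with a prior density that is continuous and positive at the true parameter, are the hypotheses of the parametric Bernstein–von Mises theorem [V98, Theorem 10.1]. The posterior of $u$ is therefore asymptotically $N(\mathbb G_n\varphi,P_0\varphi^2)$, where
$$\varphi=c\,\big(\tilde\ell_0+\varphi_1(S)\big),\qquad c>0.$$
Here $\varphi_1$ is the $\theta$-score of $S$ minus its projection on the scores for the weights and the atoms. By the same linear independence, $\varphi_1\ne0$. The family $N(z,\theta_0)$, $z\in[0,1]$, is complete, so $b=P_{\theta_0,\delta_z}\varphi\ne0$ for some $z$.

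Put $F_n=F_0+A(\delta_z-F_0)/\sqrt n$, so that $F_n\rightsquigarrow F_0$. The laws $P_{\theta_0,F_n}^n$ are contiguous to $P_0^n$, so the normal approximation above remains valid under them. Under these laws, $n^{-1/2}\sum\varphi(X_i)-\Delta_n$ has mean $Ab$, and its limiting variance does not depend on $A$. Hence $\liminf_n\psi_n(\theta_0,F_n)$ tends to $1$ as $A\to\infty$. This proves density. ∎
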